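\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stot}{\dot S_{\rm tot}}
\begin{document}

\title{Maximal heat current, entropy production and generic violation\\
of Onsager relations in two-temperature steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two interacting subsystems with damping constants $\Gamma_1$, $\Gamma_2$ are
kept at different temperatures. For a bilinear interaction we find the largest
heat current that any potentials inside the subsystems can produce. The thermal
conductance is at most the trace norm of the coupling divided by
$2\sqrt{\Gamma_1\Gamma_2}$, and harmonic oscillators come arbitrarily close to
this value. A bound of the same form, with an absolute constant, holds for every
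Hamiltonian with bounded mixed second derivatives. No expansion, convexity or
mixing assumption is used, and inertia is allowed. The maximal entropy production
therefore scales as the square root of $\Gamma_1/\Gamma_2$, whereas adiabatic
theory gives the first power. A sharp inequality connects the current with the
way the two baths share the dissipation. For overdamped motion in any smooth,
quadratically confining, non-separable potential, the nonlinear Onsager relation
is shown to fail at almost all temperatures, whatever the damping constants.
It need not fail at all unequal temperatures.
\end{abstract}
\maketitle

A system whose parts are attached to different baths conducts heat and produces
entropy. If one part is much slower than the other, it is also the simplest model
of a glass with an effective temperature. Allahverdyan and Nieuwenhuizen
\cite{AN} studied this model by expanding in the ratio
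$\gamma=\Gamma_1/\Gamma_2$ of the damping constants. They found that the entropy
production $\Stot$ and the dissipation $\dot\Pi$ are of order $\gamma$ and obey
$\dot\Pi=T_2\Stot+{\cal O}(\gamma^2)$. They also showed, to first order in
$\gamma$, that a weakly coupled toy model violates the nonlinear Onsager relation
for heat transfer, and argued that typical Hamiltonians do the same.

The limit $\gamma\to0$ has since been developed into the multibath description of
spin glasses \cite{CKM}. Convergence to the limiting state was proved by
Alberici, Macris and Mingione \cite{AMM} under logarithmic Sobolev inequalities.
Such results require the fast part to equilibrate, so their errors are not
uniform over rugged landscapes. For arbitrary $\gamma$, the closest result known
to us is the upper bound of Dechant \cite{Dechant}. For two baths it reads
\begin{equation}\label{dechant}
\Stot\le\frac{(T_1-T_2)^2}{T_1T_2}\,
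\frac{{\cal U}_1{\cal U}_2}{T_1{\cal U}_1+T_2{\cal U}_2},
\end{equation}
where $\Gamma_i{\cal U}_i$ is the mean square interaction force on part $i$.
These averages refer to the unknown steady state. At a fixed bilinear coupling
they can be made arbitrarily large by changing the potentials within the parts.
Limits on the conductance that do not involve the state are familiar in quantum
transport \cite{Pendry} and for linear systems \cite{Venkataram}. We are not
aware of one that fixes the largest conductance of a classical anharmonic
junction in terms of its coupling and damping alone.

This paper supplies such a limit, in four steps.
{\it (i)} We obtain an exact entropy balance in which the cold part is seen
through added Gaussian noise.
{\it (ii)} From it we determine the maximal heat current and entropy production
for couplings of product form, and constrain the ratio $\dot\Pi/\Stot$.
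{\it (iii)} We extend the bound on the current to general Hamiltonians.
{\it (iv)} We prove that the Onsager relation is violated for almost all
temperatures, and bound the size of the violation from below.

The coordinates $x_i\in\R^{n_i}$, $i=1,2$, have a smooth potential energy
$H(x_1,x_2)$ and obey
\begin{equation}\label{lang}
m_i\ddot x_i+\Gamma_i\dot x_i=-\nabla_iH+\eta_i(t).
\end{equation}
The components of $\eta_i$ are independent white noises of strength
$2\Gamma_iT_i$. We put $\beta_i=1/T_i$ and allow any $m_i\ge0$. The model of
Ref.~\cite{AN} has $m_1=m_2=0$. The state of part $i$ consists of $x_i$ and,
if $m_i>0$, of its velocity $v_i$.

By a {\it steady state} we mean any stationary probability density $P$ for which
\begin{equation}\label{reg}
\av{|\nabla H|^2},\qquad \av{|v_i|^2},\qquad \av{|\nabla\ln P|^2}
\end{equation}
are finite, the last gradient being taken weakly in all state variables.
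Uniqueness is not needed. Without inertia, every invariant probability measure
with $\av{|\nabla H|^2}<\infty$ has a density for which the last quantity is
finite \cite{BR}. With inertia, (\ref{reg}) is an assumption. It holds, for
example, if $P$ is a Schwartz function and $\nabla H$ grows polynomially.

The change of variables $x_i\to\sqrt{\Gamma_i}\,x_i$ makes both damping constants
equal to one. It divides $m_i$ by $\Gamma_i$ and the mixed derivative
$\nabla_1\nabla_2H$ by $\sqrt{\Gamma_1\Gamma_2}$, and leaves the heat unchanged.
Theorems are stated in the original units and proved in the new ones. Define
\begin{equation}\label{u}
u_i=-\nabla_iH-T_i\nabla_i\ln P\quad(m_i=0),\qquad
u_i=v_i+\frac{T_i}{m_i}\nabla_{v_i}\ln P\quad(m_i>0).
\end{equation}
The stationary Fokker--Planck equation is then $\nabla\cdot(P\,{\bf j})=0$.
If $m_i=0$, the component of ${\bf j}$ along $x_i$ is $u_i$. If $m_i>0$, its
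components along $x_i$ and $v_i$ are $v_i$ and $-(\nabla_iH+u_i)/m_i$.
The heat received from bath $i$ and the dissipation due to that bath are
\begin{equation}\label{QPi}
\dot Q_i=\av{u_i\cdot\nabla_iH},\qquad \dot\Pi_i=\av{|u_i|^2},\qquad
\dot\Pi=\dot\Pi_1+\dot\Pi_2 .
\end{equation}
For $m_i=0$ these are the quantities of Ref.~\cite{AN}. We write
$\|F\|=\av{|F|^2}^{1/2}$.

\medskip
{\it (i)} All balance equations below rest on one standard fact. We include its
proof to show that no further boundary conditions are needed.

{\it Lemma. Let $\rho$ be a probability density on $\R^d$, let
${\bf j}\in L^2(\rho)$, and let $\nabla\cdot(\rho\,{\bf j})=0$ in the sense of
distributions. Then $\int\rho\,{\bf j}\cdot\nabla\phi=0$ for every smooth $\phi$
with $\nabla\phi\in L^2(\rho)$. The same holds for $\phi=\ln\rho$ if
$\int|\nabla\rho|^2/\rho<\infty$.}

For smooth $\phi$, use the test function $\chi(\cdot/R)\,M\tanh(\phi/M)$, where
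$\chi$ is a smooth cutoff, and let first $R$ and then $M$ tend to infinity.
For $\ln\rho$, convolve $\rho$ and $J=\rho\,{\bf j}$ with a Gaussian of variance
$\delta$. By the Cauchy--Schwarz inequality, the $L^2(\R^d)$ norms of
$J_\delta/\sqrt{\rho_\delta}$ and $\nabla\rho_\delta/\sqrt{\rho_\delta}$ do not
exceed those of $J/\sqrt\rho$ and $\nabla\rho/\sqrt\rho$. The first part gives
$\int J_\delta\cdot\nabla\rho_\delta/\rho_\delta=0$. As $\delta\to0$, both fields
converge almost everywhere on $\{\rho>0\}$. The norm bounds and Fatou's lemma
turn this into convergence in $L^2$, which proves the Lemma.

If $m_i>0$ and $F$ is square integrable and does not depend on $v_i$, then
$\av{F\cdot u_i}=\av{F\cdot v_i}$ by (\ref{u}). The choice $\phi=H$ therefore
gives $\dot Q_1+\dot Q_2=0$ in all cases. For $m_i>0$, the choice
$\phi=|v_i|^2$ gives
\begin{equation}\label{kin}
\av{v_i\cdot(\nabla_iH+u_i)}=0 ,
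\end{equation}
so $\dot Q_i$ equals the usual expression $n_iT_i/m_i-\av{|v_i|^2}$.

Next take $\phi=\ln P$. Part $i$ contributes $-\beta_i(\dot\Pi_i+\dot Q_i)$.
For $m_i=0$ this is immediate from (\ref{u}). For $m_i>0$ we have
$\av{v_i\cdot\nabla_i\ln P}=0$, and the remaining term is
$-\beta_i\av{(\nabla_iH+u_i)\cdot(u_i-v_i)}$, to which (\ref{kin}) applies. Hence
\begin{equation}\label{S}
\Stot=-\beta_1\dot Q_1-\beta_2\dot Q_2=\beta_1\dot\Pi_1+\beta_2\dot\Pi_2 .
\end{equation}

From now on $T_1\ne T_2$. The labels $c$ and $h$ denote the colder and the hotter
part, either of which may be the slow one. We abbreviate
\[
x=x_c,\quad y=x_h,\quad f=\nabla_yH,\quad Q=\dot Q_h,\quad
X=\|u_c\|,\quad Y=\|u_h\|,\quad \Delta T=T_h-T_c,\quad \eps=\Delta T/T_h .
\]
Equation (\ref{S}) becomes
\begin{equation}\label{second}
\eps Q=X^2+(1-\eps)Y^2 .
\end{equation}
Thus $Q\ge0$. By (\ref{QPi}), $Q>0$ implies $X>0$ and $Y>0$.

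We now introduce an observer who knows the state $z$ of the hot part exactly.
Of the cold part this observer knows only
\begin{equation}\label{w}
w_\alpha=A_\alpha(x)+\sqrt{s_\alpha}\,\xi_\alpha,\qquad \alpha=1,\dots,k .
\end{equation}
Here $A$ is a smooth Lipschitz map with Jacobian matrix $DA$, $s_\alpha>0$, and
the $\xi_\alpha$ are standard Gaussian variables independent of each other and of
the state. They do not act on the dynamics. A bar denotes the conditional average
given $(w,z)$. The density $\rho(w,z)$ satisfies
\begin{equation}\label{score}
\partial_{w_\alpha}\ln\rho=-\bar\xi_\alpha/\sqrt{s_\alpha},\qquad
\nabla_z\ln\rho=\overline{\nabla_z\ln P},
\end{equation}
and both expressions are square integrable.

Given a test function $\varphi(w,z)$, apply the Lemma to its average over $\xi$,
which is a smooth function of the state with bounded gradient. It follows that
$\rho$ carries a divergence-free current. Its velocity is $\overline{DA\,u_c}$
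along $w$, and the conditional average of ${\bf j}$ along $z$. (If $m_c>0$ one
first obtains $\overline{DA\,v_c}$, which is the same because $w$ and $z$ do not
involve $v_c$.)

Now apply the Lemma to $\ln\rho$. The $z$-components contribute
$-\beta_h\av{\bar u_h\cdot(\bar u_h+\bar f)}$. For $m_h=0$ this follows from
(\ref{u}) and (\ref{score}). For $m_h>0$ we have
$\av{v_h\cdot\nabla_y\ln\rho}=0$, the remaining term is
$-\beta_h\av{(\bar f+\bar u_h)\cdot(\bar u_h-v_h)}$, and
$\av{(\bar f+\bar u_h)\cdot v_h}=0$ by (\ref{kin}). We arrive at
\begin{equation}\label{bal}
\|\bar u_h\|^2+\av{\bar u_h\cdot\bar f}
=-T_h\sum_\alpha s_\alpha^{-1/2}\av{(u_c\cdot\nabla A_\alpha)\,\bar\xi_\alpha}.
\end{equation}
This is the balance between heat and information flow of Refs.~\cite{AJM,HE},
written for a noisy record of the cold part. The noise is useful because it
limits the information flow whatever the state may be.

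To express this limit, let $\zeta_\alpha$ be constant multiples of $\xi_\alpha$.
Put $N=\|\zeta\|^2$ and $\|\bar\zeta\|^2=N\sin^2\theta$ with
$0\le\theta\le\pi/2$. Any square integrable vector function $F$ of the state obeys
\begin{equation}\label{CR}
|\av{F\cdot\bar\zeta}|\le\|F\|\,\sqrt N\,\sin\theta\cos\theta .
\end{equation}
Indeed $\av{F\cdot\zeta}=0$, so $\bar\zeta$ may be replaced by
$\bar\zeta-\zeta\sin^2\theta$. The squared norm of this vector is
$N\sin^2\theta\cos^2\theta$, because $\av{\zeta\cdot\bar\zeta}=\|\bar\zeta\|^2$.
Inequality (\ref{CR}) is a form of the Cram\'er--Rao bound.

The adiabatic result corresponds to an observer with no record at all. For $k=0$,
Eq.~(\ref{bal}) gives $Q\le\av{u_h\cdot(f-\bar f)}\le Y\|f-\bar f\|$. Combining
this with (\ref{second}) we obtain, in the original units,
$Q\le\Delta T\,\|f-\bar f\|^2/(T_c\Gamma_h)$. When the slow part is the hot one,
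this is the leading-order current of Ref.~\cite{AN}, evaluated in the exact state.
To eliminate the state from the bound, the record must have a finite resolution.

\medskip
{\it (ii)} Consider Hamiltonians of the form
\begin{equation}\label{prod}
H=U_1(x_1)+U_2(x_2)+\sum_{\alpha=1}^k c_\alpha\,a_\alpha(x_1)\,b_\alpha(x_2),
\qquad c_\alpha>0 .
\end{equation}
The smooth maps $a:\R^{n_1}\to\R^k$ and $b:\R^{n_2}\to\R^k$ have Euclidean
Lipschitz constants at most one. The smooth potentials $U_i$ are arbitrary.
A bilinear coupling $x_1\cdot Cx_2$ is of this form, with $c_\alpha$ the nonzero
singular values of $C$. Thus any two anharmonic bodies joined by linear springs
are included. So are couplings such as $\cos(x_1-x_2)$.

{\it Theorem 1. For the Hamiltonian (\ref{prod}), and for all masses, damping
constants and temperatures, every steady state satisfies
\begin{equation}\label{main}
Q\le G\,\Delta T,\qquad G=\frac{\sum_\alpha c_\alpha}{2\sqrt{\Gamma_1\Gamma_2}} .
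\end{equation}
If $Q>0$ and $T_h\le2T_c$, it satisfies the stronger inequality
\begin{equation}\label{share}
Q\le2G\,\Delta T\,\frac{\sqrt{\dot\Pi_1\dot\Pi_2}}{\dot\Pi_1+\dot\Pi_2} .
\end{equation}
For any bilinear coupling and $m_1=m_2=0$, the supremum of $Q$ over $U_1,U_2$
equals $G\Delta T$. In that case (\ref{share}) is also optimal, for each value of
$\dot\Pi_1/\dot\Pi_2$.}

For the proof assume $Q>0$, and name the maps so that $a$ belongs to the cold
part. Fix $\lambda>0$ and choose
\[
A=a,\qquad s_\alpha=\lambda^2T_h/c_\alpha,\qquad
\zeta_\alpha=\sqrt{c_\alpha T_h}\,\xi_\alpha,\qquad\mbox{so that}\quad N=2GT_h .
\]
The combination
$f+\lambda\sum_\alpha\zeta_\alpha\nabla b_\alpha
=\nabla U_h+\sum_\alpha c_\alpha w_\alpha\nabla b_\alpha$
is known to the observer. Therefore
\[
f-\bar f=-\lambda\sum_\alpha(\zeta_\alpha-\bar\zeta_\alpha)\nabla b_\alpha .
\]
The potential $U_h$ has dropped out. Since $\zeta$ is centered and independent of
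the state,
\[
\av{\bar u_h\cdot\bar f}=Q-\av{u_h\cdot(f-\bar f)}=Q-\lambda B,\qquad
B\equiv\av{(Db\,u_h)\cdot\bar\zeta}=\av{(Db\,\bar u_h)\cdot\bar\zeta}.
\]
The balance (\ref{bal}) now reads
\begin{equation}\label{bal2}
Q+\|\bar u_h\|^2=\lambda B-\lambda^{-1}\av{(Da\,u_c)\cdot\bar\zeta}.
\end{equation}

The matrices $Da$ and $Db$ have operator norm at most one. If
$\sin\theta\cos\theta$ were zero, (\ref{CR}) and (\ref{bal2}) would give $Q=0$.
Hence, by (\ref{CR}), we may write
\[
B=Y_0\sqrt N\sin\theta\cos\theta\qquad\mbox{with}\quad |Y_0|\le Y .
\]
The second expression for $B$ gives $|B|\le\|\bar u_h\|\sqrt N\sin\theta$, that
is, $\|\bar u_h\|^2\ge Y_0^2\cos^2\theta$. Applying (\ref{CR}) also to the last
term of (\ref{bal2}), we get
\[
(Q+Y_0^2)\cos^2\theta+Q\sin^2\theta\le
\sqrt N\,(\lambda Y_0+X/\lambda)\sin\theta\cos\theta .
\]
The left-hand side is at least $2\sqrt{Q(Q+Y_0^2)}\,\sin\theta\cos\theta$.
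The unknown angle cancels, and
\begin{equation}\label{key}
4Q\,(Q+Y_0^2)\le N\,(\lambda Y_0+X/\lambda)^2 .
\end{equation}

Take $\lambda=1$. By (\ref{second}) and $|Y_0|\le Y$,
\[
(Y_0+X)^2\le2(X^2+Y_0^2)\le2\eps\,(Q+Y_0^2).
\]
So (\ref{key}) gives $Q\le\eps N/2=G\Delta T$, which is (\ref{main}).

Next take $\lambda^2=X/Y$. Then (\ref{key}) becomes
\[
4Q\le N\,\frac XY\,\frac{(Y_0+Y)^2}{Q+Y_0^2}.
\]
The derivative of the last fraction with respect to $Y_0$ has the sign of
$(Y_0+Y)(Q-YY_0)$. For $\eps\le1/2$, Eq.~(\ref{second}) gives $Y^2\le Q$, so on
$[-Y,Y]$ the fraction is largest at $Y_0=Y$. This yields $Q(Q+Y^2)\le NXY$.
Since $Q+Y^2=(X^2+Y^2)/\eps$, this is (\ref{share}).

Optimality is seen in the simplest example, the harmonic Brownian gyrator
\cite{FR}. Take $m_i=0$ and $H=(h_1x_1^2+h_2x_2^2)/2+cx_1x_2$ with $c>0$,
$h_i>0$ and $h_1h_2>c^2$. Let ${\sf H}$ be the Hessian and $\Sigma$ the
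stationary covariance. The equation
${\sf H}\Sigma+\Sigma{\sf H}=2\,{\rm diag}(T_1,T_2)$ gives
\[
{\sf H}\Sigma=\begin{pmatrix}T_1&\omega\\-\omega&T_2\end{pmatrix},\qquad
\omega=\frac{c\,(T_2-T_1)}{h_1+h_2},
\]
where $\omega$ is fixed by the symmetry of $\Sigma$. Equation (\ref{u}) gives
$u_1=\omega\,\partial_2\ln P$ and $u_2=-\omega\,\partial_1\ln P$, whence
\begin{equation}\label{harm}
\dot Q_2=\frac{c^2(T_2-T_1)}{h_1+h_2},\qquad
\frac{\dot\Pi_1}{\dot\Pi_2}=\frac{\Sigma_{11}}{\Sigma_{22}}
=\frac{h_2T_1+\dot Q_2}{h_1T_2-\dot Q_2}.
\end{equation}
Let $h_1h_2$ decrease to $c^2$ at fixed $h_1/h_2$. Then
$\dot\Pi_1/\dot\Pi_2\to h_2/h_1$ and
$Q\to c\,\Delta T\sqrt{h_1h_2}/(h_1+h_2)$. This saturates (\ref{share}), and for
$h_1=h_2$ it saturates (\ref{main}). For a general matrix $C$, use one such pair
for each singular value and put the remaining coordinates in uncoupled harmonic
wells. Theorem 1 is proved.

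Thus no anharmonicity can raise the conductance above the best harmonic value.
By (\ref{S}) and (\ref{main}),
\begin{equation}\label{sqrt}
\Stot\le\sqrt\gamma\;\frac{\sum_\alpha c_\alpha}{2\Gamma_1}\,
\frac{(T_1-T_2)^2}{T_1T_2},\qquad \dot\Pi\le T_h\Stot ,
\end{equation}
and for bilinear couplings the first bound is the exact supremum. The linear law
of Ref.~\cite{AN} describes a fixed landscape in which $x_1$ relaxes quickly.
The law that holds uniformly over all landscapes is $\sqrt\gamma$.

Inequality (\ref{share}) plays the same role for the relation
$\dot\Pi\simeq T_2\Stot$. With $p=\dot\Pi_1/\dot\Pi$, we have for $T_h\le2T_c$
\begin{equation}\label{ratio}
\frac{\Stot}{\dot\Pi}=\beta_2+p\,(\beta_1-\beta_2),\qquad
p(1-p)\ge\Big(\frac{Q}{2G\Delta T}\Big)^2 .
\end{equation}
The adiabatic relation is the case $p\to0$. When $Q$ is of order $\gamma$ its
relative error is at least of order $\gamma$, because $G$ is of order
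$\sqrt\gamma$. When the current approaches its maximum, $p$ must tend to $1/2$.
Then $\dot\Pi/\Stot$ tends to the harmonic mean $2T_1T_2/(T_1+T_2)$, whatever the
potentials and masses.

\medskip
{\it (iii)} We now drop the product form. The interaction is measured by
\[
K=\sup_{x_1,x_2}\|\nabla_1\nabla_2H\|_{\rm op},
\]
which is unchanged when arbitrary $U_1(x_1)$ and $U_2(x_2)$ are added to $H$.
Let $n=n_c$ be the number of cold coordinates.

{\it Theorem 2. For every smooth $H$ with $K<\infty$, and for all masses, damping
constants and temperatures, every steady state satisfies}
\begin{equation}\label{gen}
Q\le\min\Big\{\sqrt{T_h/T_c},\ \sqrt{28}\Big\}\,
\frac{nK}{\sqrt{\Gamma_1\Gamma_2}}\,\Delta T .
\end{equation}

Taking $n$ copies of (\ref{harm}) shows that the numerical factor cannot be
smaller than $1/2$. So the dependence on $n$, $K$, $\Gamma_i$ and $\Delta T$ is
optimal, and near equilibrium the bound is within a factor two of the best
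possible one.

For the proof assume $Q>0$ and $K>0$. We use all resolutions at once, as in
stochastic localization \cite{Eldan}. Let $w_s=x+W_s$, where $W_s$ is a standard
Brownian motion in $\R^n$ independent of the state. Denote by $u_s$ and $f_s$ the
conditional averages of $u_h$ and $f$ given $(w_s,z)$. Conditioning also on all
$w_r$ with $r>s$ changes nothing, since the later increments are independent.
Thus $u_s$ and $f_s$ are orthogonal projections on a family of subspaces that
decreases with $s$.

Let $D(s)=\av{u_s\cdot f_s}$ be the heat current seen at resolution $s$.
Equations (\ref{bal}) and (\ref{CR}), with $A(x)=x$ and $\zeta=\xi$, give
\begin{equation}\label{info}
\|u_s\|^2+D(s)\le\frac{I}{\sqrt s},\qquad I=\tfrac12T_hX\sqrt n .
\end{equation}
The function $f(w_s,y)$ is known to the observer, and $f_s$ is the best estimate
of $f$ in mean square. Therefore
\begin{equation}\label{err}
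\|f-f_s\|\le\|f(x,y)-f(w_s,y)\|\le K\sqrt{ns},\qquad
|Q-D(s)|=|\av{u_h\cdot(f-f_s)}|\le YK\sqrt{ns}.
\end{equation}
Hence $Q\le I/\sqrt s+YK\sqrt{ns}$. Minimizing over $s$ gives
$Q^2\le2nKT_hXY$. By (\ref{second}), $2XY\sqrt{1-\eps}\le\eps Q$. In terms of
$q=(Q/nK\Delta T)^2$ we have shown
\begin{equation}\label{q1}
(1-\eps)\,q\le1 ,
\end{equation}
which is the first alternative in (\ref{gen}).

This estimate deteriorates for $T_c\ll T_h$, where (\ref{second}) no longer
controls $Y$. However, (\ref{info}) controls the velocity at each finite
resolution, and that is enough. Put $s_l=16^{-l}s$ for $l=0,1,\dots$.
The projection property and (\ref{err}) give
\[
D(s_{l+1})-D(s_l)=\av{u_{s_{l+1}}\cdot(f_{s_{l+1}}-f_{s_l})}
\le\|u_{s_{l+1}}\|\,\|f-f_{s_l}\|\le\|u_{s_{l+1}}\|\,K\sqrt{ns_l}.
\]
If $D(s_{l+1})\ge0$, then (\ref{info}) gives
$\|u_{s_{l+1}}\|^2\le4I/\sqrt{s_l}$. With $D_+=\max(D,0)$ we conclude that
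\[
D_+(s_{l+1})\le D_+(s_l)+2K\sqrt{nI}\;s^{1/4}\,2^{-l}.
\]
This inequality is trivially true if $D(s_{l+1})<0$. Sum it over $l$. Since
$D(s_l)\to Q$ by (\ref{err}) and $D_+(s)\le I/\sqrt s$, we find
\[
Q\le I\,s^{-1/2}+4K\sqrt{nI}\;s^{1/4}\qquad\mbox{for all } s>0 .
\]
The minimum over $s$ is $3(4nK^2I^2)^{1/3}$. Therefore
$Q^3\le27n^2K^2T_h^2X^2$. As $X^2\le\eps Q$, this means
\begin{equation}\label{q2}
\eps\,q\le27 .
\end{equation}
Adding (\ref{q1}) and (\ref{q2}) gives $q\le28$ and completes the proof.

Only the cold coordinates on which $f$ depends need to be recorded, so $n$ may be
replaced by their number. For two large bodies with a short-range interaction the
bound therefore grows with the size of the contact and not with the volume.

\medskip
{\it (iv)} The nonlinear Onsager relation considered in Ref.~\cite{AN} is the
vanishing of
\begin{equation}\label{Om}
\Omega=\partial_{\beta_1}\dot Q_2-\partial_{\beta_2}\dot Q_1
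=(\partial_{\beta_1}+\partial_{\beta_2})\dot Q_2 .
\end{equation}
It requires the current to be constant on each line $\beta_1-\beta_2=d$.
The general argument against it in Ref.~\cite{AN} concerns the first order in
$\gamma$ and the typical behavior at $T_2\to\infty$. Theorem 2 shows that the
decisive limit is the opposite one, where both temperatures go to zero.

In this part $m_1=m_2=0$, and ${\bf x}=(x_1,x_2)$. We assume that $H$ is smooth,
that its second and third derivatives are bounded, and that
\begin{equation}\label{conf}
{\bf x}\cdot\nabla H\ge k_0|{\bf x}|^2-k_1,\qquad k_0>0 .
\end{equation}
Any number of wells and any barrier heights are allowed. Let $G$ now denote any
constant such that $Q\le G\Delta T$ at all temperatures. By Theorem 2 one may take
$G=\sqrt{28}\,\max(n_1,n_2)K/\sqrt{\Gamma_1\Gamma_2}$.

{\it Theorem 3. Under these assumptions, let $H$ not be of the form
$U_1(x_1)+U_2(x_2)$. For all $\Gamma_1,\Gamma_2$, the function $\Omega$ is real
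analytic, and its zeros on each line $\beta_1-\beta_2=d\ne0$ are isolated.
In particular, the Onsager relation fails on an open set of temperatures of full
measure. Moreover, along the path $\beta_i(s)=\beta_i+s$ with
$\beta_1\ne\beta_2$,}
\begin{equation}\label{viol}
\int_0^\infty\Omega\,\dd s=-\dot Q_2(0)\ne0,\qquad
-\int_0^s\frac{\Omega}{\dot Q_2}\,\dd r\ \ge\ \int_0^s(T_1+T_2)\,\dd r
-\ln\frac{G\,\Delta T(0)}{Q(0)} .
\end{equation}

For the harmonic pair (\ref{harm}), $-\Omega/\dot Q_2=T_1+T_2$ exactly. The last
integral in (\ref{viol}) diverges as $s\to\infty$. So, on average along the path,
every system violates the relation asymptotically at least as strongly as
harmonic oscillators do.

We first prove that the current is analytic in the temperatures. Let
$L=\sum_i(T_i\nabla_i^2-\nabla_iH\cdot\nabla_i)$ and $V=1+|{\bf x}|^2$. Write
$[g]_\sigma$ for the norm of $g/V$ in the H\"older space $C^\sigma$, with $[g]_0$
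the supremum norm of $g/V$. Two published results are used.

The first is geometric ergodicity \cite{MSH}. By (\ref{conf}), each power of $V$
satisfies $LV^j\le-k_jV^j+k_j'$ with positive constants. The elliptic diffusion
then has a unique invariant measure, with a smooth positive density and all
moments, and $[e^{tL}g-\av g]_0\le Ce^{-t/C}[g]_0$. Consequently the operators
$R_r=\int_0^\infty e^{-rt}e^{tL}\dd t$ are bounded in $[\cdot]_0$ on functions of
zero mean, uniformly in $r\ge0$.

The second is the global Schauder theorem \cite{KP}. Let $\tilde L$ be an
elliptic operator with constant second-order coefficients, a globally Lipschitz
drift, and a bounded Lipschitz coefficient of order zero. For large $\Lambda$ and
every $g\in C^{1/2}$, the equation $(\Lambda-\tilde L)\psi=g$ has a unique
solution in $C^{5/2}$, with norm bounded by a constant times that of $g$.
The operator $V^{-1}LV$ is of this type. By It\^o's formula the corresponding
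solution is given by $R_\Lambda$, so $[R_\Lambda g]_{5/2}\le C[g]_{1/2}$.

Let $\av g=0$ and $0\le r\le\Lambda$, and suppose that $\psi=R_rg$ has
$[\psi]_{1/2}<\infty$. We use the resolvent identity
$\psi=R_\Lambda(g+(\Lambda-r)\psi)$, the interpolation inequality
$[\psi]_{1/2}\le\delta[\psi]_{5/2}+C_\delta[\psi]_0$ with small $\delta$, and the
uniform bound on $[\psi]_0$. Together they give
\begin{equation}\label{schauder}
[R_rg]_{5/2}\le C'[g]_{1/2},
\end{equation}
with $C'$ independent of $r$. The series $R_r=\sum_{j\ge0}(r'-r)^jR_{r'}^{j+1}$
then carries the finiteness of $[R_rg]_{1/2}$ from $r=\Lambda$ down to $r=0$ in
finitely many steps of fixed length. So (\ref{schauder}) holds at $r=0$.

For any $g$ with $[g]_{1/2}<\infty$, the function $\psi=R_0(g-\av g)$ therefore
solves $-L\psi=g-\av g$, and the linear operators ${\cal B}_ig=\nabla_i^2\psi$
are bounded in $[\cdot]_{1/2}$. Let a prime refer to other temperatures $T_i'$.
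From $\av{L'\psi}'=0$ we obtain
\[
\av g'=\av g+\av{{\cal B}g}',\qquad {\cal B}=\sum_i(T_i'-T_i)\,{\cal B}_i .
\]
Iteration gives $\av g'=\sum_{j\ge0}\av{{\cal B}^jg}$, a convergent power series
in $T'-T$ near zero. Both $g=\nabla_2^2H$ and $g=|\nabla_2H|^2$ are admissible.
Integration by parts in (\ref{QPi}) gives
\begin{equation}\label{Qexp}
\dot Q_i=\av{T_i\nabla_i^2H-|\nabla_iH|^2},
\end{equation}
so $\dot Q_2$ and $\Omega$ are analytic.

Next, $Q\ne0$ whenever $T_1\ne T_2$. Otherwise (\ref{second}) would give
$u_1=u_2=0$, that is, $\nabla_i\ln P=-\beta_i\nabla_iH$ for both $i$. Equality of
the mixed derivatives of $\ln P$ would then imply
$(\beta_1-\beta_2)\nabla_1\nabla_2H=0$, and $H$ would be separable.

Finally, along the path we have $\Omega=\dd\dot Q_2/\dd s$ and
\[
0<Q(s)\le G\,\Delta T(s)=G\,|d|\,T_1(s)T_2(s)\to0 .
\]
This gives the first relation in (\ref{viol}). The second follows by taking
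logarithms, since $\dd\ln(T_1T_2)/\dd s=-(T_1+T_2)$. The analytic function
$\Omega$ is thus not identically zero on the line, and its zeros there are
isolated. Theorem 3 is proved.

The exceptional zeros can really occur, so the relation is not broken at all
unequal temperatures. Take $H=|{\bf x}|^2/2+\Phi({\bf x})$, where $\Phi\ne0$ is
smooth and vanishes for $|{\bf x}|>R$. By symmetry we may consider a line with
$d>0$. The Lemma gives $\av{u_1\cdot x_1}=0$, so
$Q=-\av{u_1\cdot\nabla_1\Phi}\le X\|\nabla_1\Phi\|$. With $X^2\le Q$ this yields
\[
Q\le\|\nabla_1\Phi\|^2\le\sup|\nabla\Phi|^2\ {\rm Prob}(|x_2|\le R).
\]
Integrating (\ref{lang}) shows that the stationary $x_2$ differs by at most
$\sup|\nabla\Phi|$ from a Gaussian vector whose components have variance $T_2$.
Hence $Q\to0$ as $\beta_2\to0$. The current is positive and vanishes at both ends
of the line. It has a maximum in between, and there $\Omega=0$.

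The quartic toy model of Ref.~\cite{AN} has unbounded second derivatives and lies
outside Theorems 2 and 3. A weaker statement still applies to it, and to any
non-separable $H$ that obeys (\ref{conf}) and has polynomially bounded
derivatives. The moments are then bounded uniformly for $T_1,T_2\le1$, so
(\ref{Qexp}) gives $0<Q\le T_h\av{\nabla_h^2H}\to0$ along the path. The current
is therefore not constant on any line $\beta_1-\beta_2=d\neq0$, at any coupling
strength and any $\gamma$.

\medskip
To conclude, the heat current of a two-temperature Langevin system is limited by
its coupling and damping alone. For bilinear couplings the limit is found exactly
and is set by harmonic oscillators. It makes $\sqrt\gamma$ the worst-case order
of the entropy production, and near the limit the two baths must dissipate
equally if $T_h\le2T_c$. For general Hamiltonians the limit is found up to an
absolute constant. It forces the violation of the nonlinear Onsager relation at
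almost all temperatures, with no separation of time scales. We do not know whether
the numerical factor in (\ref{gen}) can be lowered to $1/2$ for all Hamiltonians,
and Theorem 3 has been established only without inertia.

\end{document}
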